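\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\chara}{char}
\def\fkm{\mathfrak m}
\def\fkp{\mathfrak p}
\def\fkq{\mathfrak q}

\title{Constructing non-cancellative torsion-free modules over affine domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
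We construct reflexive modules over normal complex affine domains that are locally free outside two points and are not cancellative. They exist in every dimension at least two and every rank at least two. This gives a negative answer to a question of Mohan Kumar. We then classify the modules stably isomorphic to a given torsion-free module with finite non-free locus and rank at least the dimension. As a consequence, we extend the cancellation theorems of Chase, Wiegand and Mohan Kumar, and show that on a regular surface the restriction on the characteristic is necessary.
\end{abstract}

\maketitle

\section{Introduction}

Two finitely generated modules $M$ and $N$ over a ring $R$ are \emph{stably isomorphic} if $M\oplus R^n\cong N\oplus R^n$ for some $n$. The module $M$ is \emph{cancellative} if this forces $M\cong N$. Suslin \cite{Su} proved that over an affine algebra of dimension $d$ over an algebraically closed field, projective modules of rank at least $d$ are cancellative. For modules that are not projective, the subject goes back to Chase \cite{Ch}, who treated the polynomial ring in two variables. Wiegand \cite{Wi} extended his theorem to regular surfaces, and Mohan Kumar \cite{MK} found a version in all dimensions.

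\begin{Theorem}\label{known}
Let $R$ be an affine domain of dimension $d$ over an algebraically closed field $k$. A torsion-free $R$-module $M$ of rank $r$ is cancellative in each of the following cases.
\begin{enumerate}
\item {\rm (Chase, Wiegand)} $R$ is regular, $d=2$, and $\chara k\nmid r$.
\item {\rm (Mohan Kumar)} $\chara k=0$, $r\ge d$, and $M$ is reflexive, locally free outside finitely many closed points, and of finite projective dimension.
\end{enumerate}
\end{Theorem}

Mohan Kumar showed by examples that the hypotheses in (2) on the field and on the non-free locus are needed. At the end of \cite{MK} he remarks that the last hypothesis does not seem essential, but that he has neither a proof nor a counterexample.

\begin{Question}\label{ques}
Does Theorem \ref{known} (2) hold without the assumption of finite projective dimension?
\end{Question}

We show that the answer is no in every dimension $d\geq2$.

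\begin{Theorem}\label{main}
Let $k$ be an algebraically closed field. Suppose that either
\begin{enumerate}
\item $d\ge3$, or
\item $d=2$, $\chara k=0$, and $k$ is not algebraic over $\mathbb Q$.
\end{enumerate}
Then there is a normal affine $k$-domain $R$ of dimension $d$ with the following property. For every $r\ge2$, there is a reflexive $R$-module of rank $r$, locally free outside two closed points, that is stably isomorphic to infinitely many pairwise non-isomorphic modules.
\end{Theorem}

The obstruction behind these examples is the only one in rank at least $d$. Let $\tau$ be the trace ideal of $M$. The lower right entries of the automorphisms of $M\oplus R$ form a subgroup $G(M)$ of $(R/\tau)^\times$, and we put $C(M)=(R/\tau)^\times/G(M)$.

\begin{Theorem}\label{second}
Let $R$ be an affine domain of dimension $d\ge2$ over an algebraically closed field $k$. Let $M$ be a torsion-free $R$-module of rank $r\ge d$ that is locally free outside finitely many closed points.
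\begin{enumerate}
\item The isomorphism classes of modules stably isomorphic to $M$ are in bijection with $C(M)$.
\item If $M$ has finite projective dimension and $\chara k\nmid r$, then $M$ is cancellative.
\item If $R$ is normal, $d=2$, $\chara k=0$, and the divisor class of $M$ is $\mathbb Q$-Cartier, then $M$ is cancellative.
\item If $R$ is regular, $d=2$ and $\chara k\mid r$, then some integrally closed $R$-module of rank $r$ is not cancellative.
\end{enumerate}
\end{Theorem}

Part (2) contains both parts of Theorem \ref{known} in rank at least two. By (3), torsion-free modules are cancellative on every normal complex affine surface with rational singularities, while Theorem \ref{main} shows that normality alone is not enough. By (2) and (4), on a regular affine surface all torsion-free modules of a given rank $r\ge2$ are cancellative if and only if $\chara k\nmid r$. Counterexamples in positive characteristic already occur in \cite{MK}, but they are reflexive, and reflexive modules on a regular surface are projective.

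Our method for Theorem \ref{second} (4) comes from Hayasaka's construction \cite{Ha} of indecomposable integrally closed modules, which is not concerned with cancellation. He joins two monomial ideals by one column, and rules out a splitting by means of the ideal $I_1(M)$ generated by the entries of the resulting matrix. He controls the module through its transform in a chart of the blow-up, after rescaling the two coordinates by different powers of the exceptional parameter. We apply the first two devices to automorphisms instead of idempotents. The ideal $I_1(M)$ is the trace ideal, and so it carries the group $C(M)$. A similar rescaling appears in the proof of Theorem \ref{main}, and in rank two the modules of Theorem \ref{second} (4) are among Hayasaka's modules $M_k$. The idea of measuring non-cancellation by units of an Artinian ring goes back to \cite{Ch,Wi}.

Section 2 introduces $C(M)$ and states the results that we quote. In Section 3, we construct two families of modules for which $G(M)$ is small. In Section 4, we prove that $C(M)$ classifies stably isomorphic modules, and we bound its exponent. Section 5 contains the proofs of the two theorems and explicit examples.

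Everywhere below, $k$ is algebraically closed, $R$ is an affine $k$-domain of dimension $d\ge2$, and modules are finitely generated. Points are closed points.

\section{Preliminaries}

Let $M$ be a torsion-free $R$-module of rank $r\geq1$ that is locally free outside a finite set $Z$ of points. For $m\in M$ we put $O(m)=\{\varphi(m)\mid \varphi\in M^*\}$. The trace ideal is $\tau=\tau(M)=\sum_{m\in M}O(m)$. Its zero set lies in $Z$, so $R/\tau$ is a finite-dimensional $k$-algebra. If $R$ is normal and $M$ has finite colength in a free module $F$, then $M^*=F^*$. In that case $\tau$ is generated by the coordinates of the elements of $M$, and for $r=2$ it is the ideal $I_1(M)$ of \cite{Ha}.

For a module $W$, let $W^\flat$ be the quotient of $W$ by the sum of the images of all maps $M\to W$. This is an additive functor with $M^\flat=0$ and $P^\flat=P/\tau P$ for projective $P$.

\begin{Definition}
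For $P$ projective and $g\in\Aut(M^{\oplus e}\oplus P)$, put $\delta(g)=\det(g^\flat)\in(R/\tau)^\times$. We define
$$G(M)=\delta(\Aut(M\oplus R)),\qquad C(M)=(R/\tau)^\times/G(M).$$
\end{Definition}

For $g\in\Aut(M\oplus R)$, the unit $\delta(g)$ is the class of the lower right entry of $g$.

An element $v=(m,a)\in M\oplus R$ is \emph{unimodular} if $O(m)+aR=R$. Then $a$ is a unit modulo $\tau$, and we write $M[v]=(M\oplus R)/Rv$. The modules $N$ with $N\oplus R\cong M\oplus R$ are, up to isomorphism, exactly the $M[v]$. The automorphisms
\begin{equation}\label{moves}
(m,a)\mapsto(m+am',a),\qquad (m,a)\mapsto(m,a+\varphi(m)),
\end{equation}
where $m'\in M$ and $\varphi\in M^*$, will be called \emph{moves}. They do not change $a$ modulo $\tau$.

\begin{Lemma}\label{orbit}
Let $v=(m,a)$ and $v'=(m',a')$ be unimodular.
\begin{enumerate}
\item $M[v]\cong M[v']$ if and only if $gv=v'$ for some $g\in\Aut(M\oplus R)$. For such $g$ we have $a'\equiv\delta(g)a \pmod\tau$.
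\item $M[v]$ is locally isomorphic to $M$. In particular its trace ideal is $\tau$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The submodules $Rv$ and $Rv'$ have complements isomorphic to $M[v]$ and $M[v']$, which gives the equivalence in (1). The congruence holds because every map $M\to R$ has image in $\tau$. Over a local ring, a move makes $a$ a unit, and then $M\to M[v]$ is an isomorphism. This gives (2).
\end{proof}

\begin{Theorem}[Suslin \cite{Su}]\label{suslin}
Let $A$ be an affine $k$-algebra of dimension $d$ and let $r\ge d$. Then every stably free $A$-module of rank $r$ is free. Equivalently, $\GL_{r+1}(A)$ acts transitively on the unimodular elements of $A^{r+1}$.
\end{Theorem}

A standard doubling argument gives a relative form.

\begin{Lemma}\label{relative}
Let $t\in R$, $r\ge d$ and $e=(0,\dots,0,1)\in R^{r+1}$. If $v\in R^{r+1}$ is unimodular and $v\equiv e\pmod t$, then $v=ge$ for some $g\in\GL_{r+1}(R)$ with $g\equiv1\pmod t$.
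\end{Lemma}

\begin{proof}
The ring $A=\{(f_1,f_2)\in R\times R\mid f_1\equiv f_2 \pmod t\}$ is an affine $k$-algebra of dimension $d$. The vector $(v,e)\in A^{r+1}$ is unimodular, because it is so over the finite extension $R\times R$. Theorem \ref{suslin} gives $(g_1,g_2)\in\GL_{r+1}(A)$ with $g_1e=v$ and $g_2e=e$. Take $g=g_1g_2^{-1}$.
\end{proof}

We also need the usual general position argument.

\begin{Lemma}\label{general}
Let $Q$ and $W$ be locally free outside $Z$, and let $T\subset\Spec R\setminus Z$ be locally closed with $\dim T\le\rank W-\rank Q$. Let $f\in\Hom(Q,W)$ and $a\in\End(Q)$ be such that $(f,a):Q\to W\oplus Q$ is injective on the fibre at every point of $T$. Let $H\subset\Hom(Q,W)$ be a finite-dimensional $k$-subspace that generates $\Hom(Q,W)$ at every point of $T$. Then for general $h\in H$, the map $f+ha$ is injective on the fibre at every point of $T$.
\end{Lemma}

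\begin{proof}
Fix a point of $T$ and pass to fibres. Write $Q=\ker a\oplus Q'$. The map $f$ is injective on $\ker a$, so $f+ha$ is injective if and only if the induced map $Q'\to W/f(\ker a)$ is injective. The latter depends on $h$ through a surjective affine map from $H$ to $\Hom_k(Q',W/f(\ker a))$. Hence the bad $h$ form a set that is empty or of codimension $\rank W-\rank Q+1>\dim T$. The union of these sets over $T$ is therefore not dense in $H$.
\end{proof}

Finally we recall some facts on $K_1$, which we write additively. Let $A$ be a domain containing a field $L$. For a projective $A$-module $P$ and $\lambda\in L^\times$, let $[P]\cdot\lambda\in K_1(A)$ be the class of multiplication by $\lambda$ on $P$. This defines a bilinear pairing $K_0(A)\times L^\times\to K_1(A)$. The class of a block triangular automorphism is the sum of the classes of its diagonal blocks. The following statements are the homotopy, projective bundle and localization theorems of \cite[\S\S5--8]{Qu}.

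\begin{itemize}
\item[(K1)] If $A$ is a regular Noetherian ring, then $K_1(A)\to K_1(A[w])$ is bijective.
\item[(K2)] Let $\Spec A\to\mathbb P^1_k$ be a Zariski locally trivial fibration in affine spaces, and let $P$ be the pullback of $\mathcal O(1)$. Then $(\lambda,\mu)\mapsto[A]\cdot\lambda+[P]\cdot\mu$ is an isomorphism $k^\times\times k^\times\to K_1(A)$.
\item[(K3)] Let $A_0$ be a regular affine $\mathbb Q$-algebra and $\lambda$ an indeterminate. The boundary map $\partial:K_1(A_0\otimes\mathbb Q(\lambda))\to K_0(A_0)$ at $\lambda=0$ satisfies $\partial(\xi\cdot\lambda)=\pm\xi$ for $\xi\in K_0(A_0)$.
\end{itemize}

\section{Modules with few automorphisms}

Our first family lives on a double cover of a cone. We fix
\begin{itemize}
\item a normal graded affine $k$-domain $S=\bigoplus_{n\ge0}S_n$ of dimension $d$ with $S_0=k$, regular outside the vertex $S_+$,
\item a non-zero element $t\in S_1$, and
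\item a homogeneous prime ideal $D\subset S$ of height one that is not principal.
\end{itemize}
Let $A$ and $P$ be the degree zero parts of $S[1/t]$ and $D[1/t]$. Since $S[1/t]=A[t,t^{-1}]$, the ring $A$ is regular and $P$ is an invertible ideal of $A$.

\begin{Definition}\label{cone}
For $r\geq1$, we put
$$R=S[w]/(w^2-w-t),\qquad M=(DR)^{\oplus r},$$
and we let $\fkp_i=S_+R+(w-i)R$ for $i=0,1$. We also put
$$\Sigma=\{\lambda\in k^\times\mid([P]-[A])\cdot\lambda=0\ \text{in}\ K_1(A)\},$$
which is a subgroup of $k^\times$.
\end{Definition}

\begin{Lemma}\label{ring}
The ring $R$ is a normal affine domain of dimension $d$, regular outside $\fkp_0$ and $\fkp_1$. The module $M$ is reflexive and locally free outside these points, and $\tau(M)\subset\fkp_0\cap\fkp_1$.
\end{Lemma}

\begin{proof}
We have $S\subset A[t]$ and $R=S\otimes_{k[t]}k[w]$, where $t=w^2-w$. By flatness,
\begin{equation}\label{chart}
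R\subset A[w],\qquad R[1/t]=A[w][1/t].
\end{equation}
So $R$ is a domain and $R[1/t]$ is regular. Along $t=0$ the map $S\to R$ is \'etale, since $2w-1$ is a unit there. The points over the vertex are $\fkp_0$ and $\fkp_1$. This proves the assertions on $R$.

The ideal $D$ is reflexive and is invertible outside the vertex. Since $R$ is flat over $S$, the module $DR=D\otimes_SR$ is reflexive, and
\begin{equation}\label{homs}
\End_R(DR)=R,\qquad \Hom_R(DR,R)=D^{-1}R,
\end{equation}
where $D^{-1}=S:D$. An invertible homogeneous ideal of $S$ is principal, so $DD^{-1}\subset S_+$. Hence $\tau(M)=DD^{-1}R\subset S_+R=\fkp_0\cap\fkp_1$.
\end{proof}

The ring $A[w]$ is a chart of the weighted blow-up of the two points. In it they become the fibres $w=0$ and $w=1$ of a trivial family, and this forces an automorphism to behave alike at both.

\begin{Theorem}\label{link}
Let $g\in\Aut(M\oplus R)$ have lower right entry $c\in R$. Then $c(\fkp_0)/c(\fkp_1)\in\Sigma$.
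\end{Theorem}

\begin{proof}
Let $\ell$ be the least degree with $D_\ell\ne0$. Since $D_\ell\cdot D^{-1}\subset S_+$, the graded module $D^{-1}$ lives in degrees at least $1-\ell$. Therefore
\begin{equation}\label{orders}
DR\subset t^{\ell}P[w],\qquad D^{-1}R\subset t^{1-\ell}P^{-1}[w].
\end{equation}
By (\ref{homs}), we can write $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&c\end{smallmatrix}\right)$, where $\alpha$ is an $r\times r$ matrix over $R$, the column $\beta$ has entries in $DR$, and the row $\gamma$ has entries in $D^{-1}R$. We rescale the first $r$ coordinates by $t^{-\ell}$, that is, we conjugate $g$ to
$$\tilde g=\begin{pmatrix}\alpha&t^{-\ell}\beta\\ t^{\ell}\gamma&c\end{pmatrix}.$$
By (\ref{chart}) and (\ref{orders}), this is an endomorphism of $(P^{\oplus r}\oplus A)[w]$. The same applies to $g^{-1}$, so $\tilde g$ is an automorphism.

Now set $w=i$, where $i\in\{0,1\}$. The entries of $t^\ell\gamma$ lie in $tP^{-1}[w]$, so they vanish. The composite $R\to A[w]\to A$ kills $\fkp_i$, so $\alpha$ and $c$ specialize to their values at $\fkp_i$, which have entries in $k$. Thus $\tilde g|_{w=i}$ is block triangular. Put $a_i=\det\alpha(\fkp_i)$ and $c_i=c(\fkp_i)$, both in $k^\times$. Since $\SL_r(k)$ is generated by elementary matrices, the class of $\tilde g|_{w=i}$ in $K_1(A)$ is $[P]\cdot a_i+[A]\cdot c_i$.

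By (K1), the evaluations at $w=0$ and $w=1$ induce the same map on $K_1(A[w])$. Hence
$$[P]\cdot a_0+[A]\cdot c_0=[P]\cdot a_1+[A]\cdot c_1.$$
Taking determinants gives $a_0c_0=a_1c_1$. So for $\lambda=c_0/c_1$ the displayed equality reads $([A]-[P])\cdot\lambda=0$.
\end{proof}

We now choose $S$ so that $\Sigma$ is small. The specialization argument in (2) below is of a kind familiar from Bloch's work on zero-cycles \cite{Bl}.

\begin{Lemma}\label{sigma}
\begin{enumerate}
\item Let $d\ge3$, and let $S=k[x_iy_j\mid0\le i\le1,\ 0\le j\le d-2]$ be the Segre ring. Let $t=x_0y_0+x_1y_1$ and $D=(x_0y_0,x_1y_0)$. Then $\Sigma=\{1\}$ and $DD^{-1}=S_+$.
\item Let $\chara k=0$ and $S=k[t,y,z]/(z^2-y^3+2t^6)$, with $t,y,z$ of degrees $1,2,3$. Let $D=(y-3t^2,z-5t^3)$. Then every element of $\Sigma$ is algebraic over $\mathbb Q$.
\end{enumerate}
In both cases $S$, $t$ and $D$ satisfy the standing hypotheses of this section.
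\end{Lemma}

\begin{proof}
(1) The ring $S$ is the cone over $\mathbb P^1\times\mathbb P^{d-2}$, and $D$ is the prime ideal of the divisor $y_0=0$. The scheme $\Spec A$ is the complement of the divisor $t=0$ in $\mathbb P^1\times\mathbb P^{d-2}$. Its projection to $\mathbb P^1$ is locally trivial with fibre $\mathbb A^{d-2}$. The bundle $\mathcal O(1,1)$ is trivial on $\Spec A$, so $P$, which is the restriction of $\mathcal O(0,-1)$, is the pullback of $\mathcal O(1)$. By (K2), $\Sigma=\{1\}$. Since $D$ needs two generators and $y_j/y_0\in D^{-1}$ for all $j$, we have $DD^{-1}=S_+$.

(2) The hypersurface $S$ has an isolated singularity, $S/D=k[t]$, and $D$ needs two generators. We have $A=A_0\otimes_{\mathbb Q}k$ and $P=P_0A$, where
$$A_0=\mathbb Q[y,z]/(z^2-y^3+2),\qquad P_0=(y-3,z-5).$$
On the elliptic curve $z^2=y^3-2$, the double of the point $(3,5)$ has $y=129/100$. By the Nagell--Lutz theorem, the point has infinite order. So $P_0$ has infinite order in $\operatorname{Pic}A_0$, and $\xi=[P_0]-[A_0]$ has infinite order in $K_0(A_0)$.

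Suppose that $\lambda\in\Sigma$ is transcendental. Since $K_1$ commutes with filtered colimits, $\xi\cdot\lambda$ vanishes in $K_1(A_0\otimes B)$ for some finitely generated $\mathbb Q(\lambda)$-subalgebra $B$ of $k$. It then vanishes in $K_1(A_0\otimes L)$, where $L$ is the residue field of a maximal ideal of $B$. Let $n=[L:\mathbb Q(\lambda)]$. The transfer gives $n\xi\cdot\lambda=0$ in $K_1(A_0\otimes\mathbb Q(\lambda))$. By (K3) we get $n\xi=0$, which is impossible.
\end{proof}

For the second family, let $R$ be regular of dimension two, and let $x,y\in R$ be a regular system of parameters at a maximal ideal $\fkm$. Let $n\geq1$. Put $\fkq=(x,y^n)R_\fkm\cap R$ and $B=R/\fkq\cong k[y]/(y^n)$.

\begin{Definition}\label{coupled}
Let $r\ge2$, and let $F$ be free with basis $e_1,\dots,e_r$. We put
$$M(r,n)=\sum_{i=1}^{r-1}R\,(y^ne_i+xe_{i+1})+\fkq^2F.$$
\end{Definition}

Locally at $\fkm$, the module $M(2,n)$ is the module $M_n(\fkq^3)$ of \cite[Definition 3.2]{Ha}. For related modules of higher rank, see \cite{Ko,Ha2}.

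\begin{Proposition}\label{scalar}
The module $M=M(r,n)$ is integrally closed, $\tau(M)=\fkq$, and $G(M)$ is contained in the subgroup of $B^\times$ generated by the image of $R^\times$ and the $r$-th powers.
\end{Proposition}

\begin{proof}
The quotient $F/M$ has finite length, so $M^{**}=F$ and $\tau(M)=(x,y^n)+\fkq^2=\fkq$.

Integral closedness needs to be checked only at $\fkm$. There, define $\rho:F\to R$ by $\rho(e_i)=(-1)^ix^{r-i}y^{n(i-1)}$. Its image is $\fkq^{r-1}$, and its kernel is generated by the elements $y^ne_i+xe_{i+1}$. Hence $M=\rho^{-1}(\fkq^{r+1})$. The ideal $\fkq$ is integrally closed, and so is $\fkq^{r+1}$ by Zariski's product theorem \cite[Appendix 5]{ZS}. An element of $F$ that is integral over $M$ is mapped by $\rho$ to an element integral over $\fkq^{r+1}$, and so it lies in $M$.

Next let $\alpha\in\End(F)$ preserve $M$, and let $(\alpha_{ji})$ be its matrix over $B$. The classes $X$ and $Y$ of $x$ and $y^n$ form a $B$-basis of $\fkq/\fkq^2$. Inside $\fkq F/\fkq^2F$, the module $M/\fkq^2F$ is spanned by the elements $Ye_j+Xe_{j+1}$. The condition that $Y\alpha(e_i)+X\alpha(e_{i+1})$ lies in this span says that
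$$\alpha_{ji}=\alpha_{j+1,i+1},\qquad\alpha_{ri}=0,\qquad\alpha_{1,i+1}=0\qquad(1\le i,j\le r-1).$$
So the matrix is constant along diagonals, and all diagonals but the main one vanish. That is, $\alpha$ is a scalar $\lambda\in B$ modulo $\fkq$.

An automorphism $g$ of $M\oplus R$ extends to the double dual, so $g=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&c\end{smallmatrix}\right)\in\GL_{r+1}(R)$ with $\alpha M\subset M$ and $\beta\in M\subset\fkq F$. Therefore $\det g\equiv\lambda^rc\pmod\fkq$. Since $\det g\in R^\times$, the last assertion follows.
\end{proof}

\section{Stable isomorphism classes}

In this section $M$ is torsion-free of rank $r\ge d$ and locally free outside a finite set $Z$. Let $J$ be the radical ideal of $Z$, and let $\tau=\tau(M)$.

\begin{Proposition}\label{one}
Let $v=(m,a)\in M\oplus R$ be unimodular with $a\equiv1\pmod\tau$. Then some automorphism of $M\oplus R$ sends $v$ to $(0,1)$.
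\end{Proposition}

\begin{proof}
Choose a free submodule $F\subset M$ of rank $r$ and a non-zero $t\in R$ with $tM\subset F$. Put $T=V(t)\setminus Z$, so that $\dim T\le r-1$. By Lemma \ref{general} with $Q=R$, there is $m_0\in M$ that vanishes at no point of $T$. The zero set of $O(m_0)+t^2R$ lies in $Z$. Fix $n$ with
$$J^n\subset O(m_0)+t^2R.$$

We first use the moves (\ref{moves}) to achieve $v\equiv(m_0,1)$ modulo $J^{n+1}(M\oplus R)$. By the Chinese remainder theorem, we may work in one local factor $B$ of $R/J^{n+1}$ at a time. A move of the second kind makes $a$ a unit of $B$. As long as $a$ is a unit, a move of the first kind replaces $m$ by any prescribed element of $M\otimes B$. So we can add to $a$ any element $\varphi(m')$ with $\varphi\in M^*$ and $m'\in M$. If $\tau B\ne B$, write $1-a$ as a sum of such elements and add them in turn; throughout this process $a$ remains a unit. If $\tau B=B$, then some $\varphi(m')$ is a unit of $B$, and one step suffices. Having reached $a=1$ in $B$, we replace $m$ by $m_0$.

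Next, the submodule $J^{n+1}M$ generates $M$ along $T$. By Lemma \ref{general}, a move of the first kind with $m'\in J^{n+1}M$ makes $m$ nowhere zero on $T$. The ideal $\mathfrak a=O(m)+t^2R$ then contains a power of $J$, and
$$J^n\subset O(m_0)+t^2R\subset\mathfrak a+J^{n+1}.$$
Iterating this inclusion gives $J^n\subset\mathfrak a$. Hence $1-a\in\mathfrak a$, and a move of the second kind achieves $a\equiv1\pmod{t^2}$. One more move replaces $m$ by $m-am\in t^2M\subset tF$.

Now $v$ is a unimodular element of $F\oplus R$ congruent to $(0,1)$ modulo $t$. By Lemma \ref{relative}, $v=g(0,1)$ for some $g\in\GL(F\oplus R)$ with $g\equiv1\pmod t$. Since $tM\subset F$, both $g-1$ and $g^{-1}-1$ map $M\oplus R$ into $F\oplus R$. So $g$ is an automorphism of $M\oplus R$.
\end{proof}

\begin{Theorem}\label{classify}
Sending $M[(m,a)]$ to the class of $a$ defines a bijection from the isomorphism classes of modules stably isomorphic to $M$ onto $C(M)$.
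\end{Theorem}

\begin{proof}
For $j\ge1$, the module $M\oplus R^j$ has trace ideal $R$. By Proposition \ref{one} and Lemma \ref{orbit}, $N\oplus R^{j+1}\cong M\oplus R^{j+1}$ therefore implies $N\oplus R^{j}\cong M\oplus R^{j}$. So every module stably isomorphic to $M$ is some $M[v]$. The map is well defined by Lemma \ref{orbit} (1).

For surjectivity, lift a given unit of $R/\tau$ to a non-zero $a\in R$ that vanishes at no point of $Z$. Since $\dim V(a)\le r-1$, Lemma \ref{general} gives $m\in M$ that is nowhere zero on $V(a)$. Then $(m,a)$ is unimodular.

For injectivity, let $v=(m,a)$ and $v'=(m',a')$ have the same class in $C(M)$. After applying an automorphism to $v$, we may assume that $a\equiv a'\pmod\tau$. Choose $\psi\in(M\oplus R)^*$ with $\psi(v)=1$, and let $N=\ker\psi$. Since $\psi(M)\subset\tau$, we have $\psi(v')\equiv1\pmod\tau$. By Lemma \ref{orbit} (2), $N$ satisfies the hypotheses of this section and has trace ideal $\tau$. Proposition \ref{one}, applied to the decomposition $M\oplus R=N\oplus Rv$, gives an automorphism that sends $v'$ to $v$.
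\end{proof}

To produce elements of $G(M)$, it is convenient to allow more summands. The proof of the next lemma follows that of Bass's stability theorem for $K_1$ \cite{Ba}.

\begin{Lemma}\label{stable}
For all $e,n\ge1$, we have $\delta(\Aut(M^{\oplus e}\oplus R^n))\subset G(M)$.
\end{Lemma}

\begin{proof}
Let $W$ be a direct sum of copies of $M$ and $R$. Let $Q$ be $M$ or $R$, and suppose that $W=Q\oplus W'$ with $\rank W'\ge d$. We claim that for every $g\in\Aut(W\oplus Q)$ there is $g'\in\Aut(W)$ with $\delta(g')=\delta(g)$. The lemma follows from this: first enlarge $n$ so that $n\ge d$, then remove all copies of $M$ but one, and then remove all copies of $R$ but one.

The restriction of $g$ to $Q$ is a split injection $(f,a):Q\to W\oplus Q$. Let $H\subset\Hom(Q,W)$ be a finite-dimensional subspace generating this module. We show that $f+ha$ is a split injection for general $h\in H$. This is a local condition, and Lemma \ref{general} gives it outside $Z$.

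Let $z\in Z$. The condition at $z$ says that composition with $f+ha$ maps $\Hom(W,Q)\otimes k(z)$ onto $\End(Q)\otimes k(z)$. It is an open condition on the class of $h$ in $\Hom(Q,W)\otimes k(z)$, so it suffices to satisfy it by one $h\in\Hom(Q,W)_z$. Write $f=(f_1,f_2)$ according to $W=Q\oplus W'$, and choose a splitting $\psi_1f_1+\psi_2f_2+ca=1$. The ring $\End(Q)_z$ is semilocal and so has stable range one \cite{Ba}. Hence $f_1+s(\psi_2f_2+ca)$ is a unit for some $s\in\End(Q)_z$. Then $h=(sc,0)$ has the required property.

Choose $h$ as above and $\psi:W\to Q$ with $\psi(f+ha)=1$. Three block unipotent automorphisms of $W\oplus Q$, given by $h$, $(1-a)\psi$ and $-(f+ha)$, change $(f,a)$ successively into $(f+ha,a)$, $(f+ha,1)$ and $(0,1)$. Their product $\varepsilon$ has $\delta(\varepsilon)=1$, and $\varepsilon g$ is the identity on $Q$. The automorphism $g'$ that $\varepsilon g$ induces on the quotient $W$ satisfies $\delta(g')=\delta(g)$.
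\end{proof}

\begin{Theorem}\label{exponent}
Let $e\ge1$. Suppose that for every non-zero $b\in R$ with $V(b)\cap Z=\emptyset$, the class of the projective $R/bR$-module $(M/bM)^{\oplus e}$ lies in the image of $K_0(R)\to K_0(R/bR)$. Then $G(M)$ contains all $er$-th powers. If moreover $\chara k\nmid er$, then $M$ is cancellative.
\end{Theorem}

\begin{proof}
Let $u\in(R/\tau)^\times$, and lift it to a non-zero $b\in R$ with $V(b)\cap Z=\emptyset$. If $b$ is a unit, then $u\in G(M)$. Otherwise, the hypothesis gives $n\geq1$ and a projective module $P$ of rank $er+n$ such that $W/bW\cong P/bP$, where $W=M^{\oplus e}\oplus R^n$.

Both $W$ and $P$ are locally free along $V(b)$. So this isomorphism and its inverse lift to maps $\varphi:W\to P$ and $\psi:P\to W$. Since $\tau+bR=R$, we may multiply $\varphi$ by an element of $\tau$ congruent to $1$ modulo $b$. Then $\varphi^\flat=0$. As $W$ and $P$ are torsion-free, we can form
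$$X=(1-\psi\varphi)/b\in\End(W),\qquad Y=(1-\varphi\psi)/b\in\End(P).$$
These satisfy $\varphi X=Y\varphi$ and $X\psi=\psi Y$. It follows that
$$g=\begin{pmatrix}b&-\psi\\ \varphi&Y\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}X&\psi\\ -\varphi&b\end{pmatrix}$$
are mutually inverse automorphisms of $W\oplus P$. The map $g^\flat$ is block triangular. It acts by $u$ on $W^\flat=(R/\tau)^n$ and by $u^{-1}$ on $P/\tau P$. Thus $\delta(g)=u^{-er}$. Extend $g$ by the identity on a projective module $P'$ such that $P\oplus P'$ is free. Lemma \ref{stable} then gives $u^{er}\in G(M)$.

If $\chara k\nmid er$, then every unit of the finite-dimensional algebra $R/\tau$ is an $er$-th power, by Hensel's lemma. So $C(M)$ is trivial, and Theorem \ref{classify} applies.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second} and examples}

\begin{proof}[Proof of Theorem \ref{main}]
Take $S$, $t$ and $D$ from Lemma \ref{sigma} (1) if $d\ge3$, and from Lemma \ref{sigma} (2) if $d=2$. In both cases $k^\times/\Sigma$ is infinite. Let $R$ and $M$ be as in Definition \ref{cone}. By Lemma \ref{ring}, $R$ is normal, and $M$ is reflexive and locally free outside $\fkp_0$ and $\fkp_1$.

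Let $f_1,f_2$ be the two given generators of $D$. For $\lambda\in k^\times$, put
$$a_\lambda=1+(\lambda-1)w,\qquad v_\lambda=(f_1,f_2,0,\dots,0,a_\lambda)\in M\oplus R.$$
We have $a_\lambda(\fkp_0)=1$ and $a_\lambda(\fkp_1)=\lambda$. So at every point of $V(a_\lambda)$ the ideal $DR$ is invertible, and one of $f_1,f_2$ generates it there. Hence $v_\lambda$ is unimodular, and $M[v_\lambda]\oplus R\cong M\oplus R$.

Suppose that $M[v_\lambda]\cong M[v_\mu]$. By Lemma \ref{orbit}, some automorphism of $M\oplus R$ has a lower right entry $c$ with $a_\mu\equiv ca_\lambda$ modulo $\tau(M)\subset\fkp_0\cap\fkp_1$. Then $c(\fkp_0)/c(\fkp_1)=\lambda/\mu$, and Theorem \ref{link} gives $\lambda/\mu\in\Sigma$. Thus the modules $M[v_\lambda]$ fall into infinitely many isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Part (1) is Theorem \ref{classify}. For (2) and (3), let $b$ be as in Theorem \ref{exponent}.

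If $M$ has finite projective dimension, then a finite projective resolution of $M$ stays exact modulo $b$, because $M$ is locally free along $V(b)$. So Theorem \ref{exponent} applies with $e=1$, which proves (2).

In (3), choose $e\geq1$ such that $L=((\bigwedge^rM)^{\otimes e})^{**}$ is invertible. The ring $R/bR$ has dimension at most one, so a projective module of constant rank over it is determined by its rank and its determinant. Hence $(M/bM)^{\oplus e}$ is the reduction of $L\oplus R^{er-1}$, and Theorem \ref{exponent} applies again.

For (4), let $M=M(r,2)$ and $B=k[y]/(y^2)$. The surjective homomorphism
$$B^\times\to(k,+),\qquad u_0+u_1y\mapsto u_1/u_0$$
kills $k^\times$. Since $\chara k\mid r$, it also kills all $r$-th powers. The group $R^\times/k^\times$ is finitely generated \cite{Sa}, so its image in $(k,+)$ is finite. By Proposition \ref{scalar}, $M$ is integrally closed and $C(M)$ is infinite. Now apply (1).
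\end{proof}

Torsion-free modules of rank one are always cancellative, since $\bigwedge^{n+1}(M\oplus R^n)$ modulo torsion is then $M$. On a normal surface, every torsion-free module is locally free outside a finite set. The local class groups of rational surface singularities are finite \cite[\S17]{Li}. These three facts give the consequences of Theorem \ref{second} stated in the introduction.

Our argument for surfaces needs a transcendental constant, and it leaves the following case open.

\begin{Question}
Is every torsion-free module over a normal affine surface over $\overline{\mathbb Q}$ cancellative?
\end{Question}

We also do not decide whether Theorem \ref{second} (2) extends to rank $d-1$, a case that is singled out in \cite{MK}. The examples below write out the simplest instances of our constructions.

\begin{Example}
Put $t=w^2-w$, and let
$$R=\mathbb C[w,y,z]/(z^2-y^3+2t^6),\qquad I=(y-3t^2,\ z-5t^3)R.$$
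This is a normal surface with two simple elliptic singularities. For a transcendental number $\theta$, let
$$N=(I\oplus I\oplus R)/R\,(y-3t^2,\ z-5t^3,\ w-\theta).$$
Then $N\oplus R\cong I\oplus I\oplus R$. The values of $w-\theta$ at the two singular points have the transcendental ratio $\theta/(\theta-1)$. Hence $N\not\cong I\oplus I$, by Theorem \ref{link} and Lemma \ref{sigma}. Both modules are maximal Cohen--Macaulay of rank $2=\dim R$.
\end{Example}

\begin{Example}
For $d=3$ and any $k$, Lemma \ref{sigma} (1) gives the threefold with two nodes
$$R=k[x,y,z,w]/(x(w^2-w-x)-yz)$$
and the module $M=(x,y)^{\oplus r}$. Here $R/\tau(M)=k\times k$. By Theorem \ref{link}, the group $G(M)$ is the diagonal, so $C(M)\cong k^\times$. For $r\ge3$, Theorem \ref{classify} shows that the modules
$$(M\oplus R)/R\,(x,y,0,\dots,0,1+(\lambda-1)w),\qquad\lambda\in k^\times,$$
form a complete list, without repetition, of the modules stably isomorphic to $M$.
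\end{Example}

\begin{Example}
Let $R=k[x,y]$ with $\chara k=2$, and let $\fkq=(x,y^2)$. Let $M$ and $N$ be the submodules of $R^2$ generated by the columns of
$$\begin{pmatrix}x^2&xy^2&y^4&y^2&0\\0&0&0&x&y^4\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}x^2&xy^2&y^4&y^2+y^3&0\\0&0&0&x&y^4\end{pmatrix}.$$
The first is $M(2,2)$, which is Hayasaka's $M_2(\fkq^3)$. Then $M\oplus R\cong N\oplus R$, but $M\not\cong N$.
\end{Example}

\begin{proof}
Both modules contain $\fkq^2R^2$, and modulo $\fkq^2$ the matrix $\sigma=\diag(1+y,1)$ carries $M$ to $N$. The matrix $\diag(1+y,1,(1+y)^{-1})$ is a product of elementary matrices over $R/\fkq^2$. So it lifts to $\SL_3(R)$, and any lift carries $M\oplus R$ onto $N\oplus R$.

An isomorphism $M\to N$ would extend to some $h\in\GL_2(R)$. Then $\sigma^{-1}h$ preserves $M/\fkq^2R^2$, so by the computation in Proposition \ref{scalar} it is a scalar $\lambda$ modulo $\fkq$. This gives $\det h=(1+y)\lambda^2$ in $k[y]/(y^2)$. But $\det h$ and $\lambda^2$ both lie in $k^\times$, while $1+y$ does not.
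\end{proof}

\end{document}
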